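\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{dref}{Definition}[section]
\newtheorem{lemma}[dref]{Lemma}
\newtheorem{theo}[dref]{Theorem}
\newtheorem{prop}[dref]{Proposition}
\newtheorem{remark}[dref]{Remark}
\newtheorem{cor}[dref]{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\newcommand{\R}{{\bf R}}
\newcommand{\dL}{\dot{\Lambda}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of local analytic regularity\\
in the linearized Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sj\"ostrand and Uhlmann showed that a bounded variation of an analytic
potential is analytic up to the boundary if the symbol of the resulting
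variation of the Dirichlet-to-Neumann map is a classical analytic symbol
along one ray. We give a short proof that uses no FBI transforms and no
Fourier integral operators. A Cauchy problem in the Borel variable produces
an analytic potential with the given symbol. Green's formula with polynomial
test functions then shows that the two potentials agree.

\medskip\centerline{\bf R\'esum\'e}
Nous donnons une preuve courte du th\'eor\`eme de r\'egularit\'e analytique
de Sj\"ostrand et Uhlmann pour le probl\`eme de Calder\'on lin\'earis\'e.
Elle repose sur un probl\`eme de Cauchy dans la variable de Borel et sur la
formule de Green avec des fonctions test polynomiales.
\end{abstract}

\tableofcontents

\section{Introduction}\label{int}

The subject of this paper is the linearized Calder\'on problem near an
analytic piece of the boundary. We begin with some background.

Calder\'on \cite{Ca} asked whether a conductivity $\gamma$ is determined by
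the Dirichlet-to-Neumann (DN) map, which sends the boundary value of a
solution of $\nabla\cdot(\gamma\nabla u)=0$ to its flux. The substitution
$u\mapsto\gamma^{1/2}u$ leads to the same question for the potential of a
Schr\"odinger operator. Determination at the boundary goes back to \cite{KV},
and determination in the interior, in dimension $n\ge3$, to \cite{SyU}. For
measurements on a part of the boundary see \cite{KSU}, \cite{IUY} and the
recent preprints \cite{OA}, \cite{CFKU}, \cite{FK}.

For the linearized problem with local data, injectivity was proved in
\cite{DKSU} at the zero potential. Sj\"ostrand and Uhlmann \cite{SjU} treated
analytic potentials by means of a regularity theorem, stated below as Theorem
\ref{main}. Their proof uses FBI transforms and the inversion of Fourier
integral operators on weighted spaces of holomorphic functions, in the
framework of \cite{Sj}. Busch, Liimatainen and Uhlmann \cite{BLU} extended the
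theorem to manifolds and to first order terms, using the same calculus and the
microlocal Holmgren theorem. Injectivity is now known without analyticity
\cite{CFKU}, \cite{FK}. Those results assume that the local data vanish, and do
not address regularity or data on a single ray. Our purpose is to give an
elementary proof of the regularity theorem.

Let $\Omega\Subset\R^n$, $n\ge2$, be open with smooth boundary, let
$V\in C^\infty(\overline\Omega)$ be possibly complex valued, and assume that
$0$ is not a Dirichlet eigenvalue of $P=\Delta-V$. Write
$G:L^2(\Omega)\to H^2(\Omega)\cap H^1_0(\Omega)$ for the inverse of $P$, $K$
for the Poisson operator and $\nu$ for the exterior normal. The derivative of
the DN map $\Lambda=\partial_\nu K$ with respect to $V$, in the direction
$q\in L^\infty(\Omega)$, is
\begin{equation}\label{int.1}
\dL f=\partial_\nu G(qKf)|_{\partial\Omega}.
\end{equation}
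By Green's formula, $G$ is its own transpose and $K$ is the transpose of
$\partial_\nu G:L^2(\Omega)\to L^2(\partial\Omega)$. The last operator is
compact. Hence $K:L^2(\partial\Omega)\to L^2(\Omega)$ is bounded and $\dL$ is
compact on $L^2(\partial\Omega)$.

Suppose that $\partial\Omega$ and $V$ are analytic near
$x_0\in\partial\Omega$. Let $x\in\R^{n-1}$ be analytic coordinates on
$\partial\Omega$ centered at $x_0$, fix $0\ne\eta\in\R^{n-1}$, and put
$e_\tau(x)=e^{i\tau x\cdot\eta}$. Unless otherwise stated, $\tau$ is real and
tends to $+\infty$. The letters $c,C$ stand for positive constants that may
change from line to line.

If the distribution kernel $\dL(x,x')$ is analytic off the diagonal near
$(0,0)$, the symbol of $\dL$ on the ray $\R_+\eta$ is defined, as in
\cite{SjU}, by
\begin{equation}\label{int.2}
\begin{gathered}
e_\tau(x)\sigma(x,\tau)=\int_\Gamma\dL(x,x')e_\tau(x')\,dx',\qquad |x|<r/4,\\
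\Gamma=\{x'+i\vartheta(x')\eta;\ x'\in\R^{n-1},\ |x'|\le r\}.
\end{gathered}
\end{equation}
Here $r>0$ is small. The smooth function $\vartheta\ge0$ vanishes for
$|x'|\le r/2$, is positive for $|x'|=r$, and is so small that the deformation
stays where the kernel is holomorphic. The part $|x'|\le r/2$ of the integral
means $\dL(1_{\{|x'|\le r/2\}}e_\tau)$. By Stokes' formula, changing $r$ or
$\vartheta$, or centering the contour at $x$, changes $\sigma$ near $x=0$ only
by $\cO(e^{-c\tau})$.

\begin{dref}[\cite{BK}, \cite{SjU}]\label{cas}
We call $\sigma$ a classical analytic symbol near $x=0$ if there are an integer
$m$ and functions $\sigma_j$, holomorphic in a fixed complex neighborhood of
$0$ and satisfying $|\sigma_j|\le C^{j+1}j^j$ there, such that for every
sufficiently large $C_1$,
\begin{equation}\label{int.3}
\sigma(x,\tau)=\sum_{0\le j\le\tau/C_1}\sigma_j(x)\tau^{m-j}+\cO(e^{-c\tau}),
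\end{equation}
uniformly for real $x$ near $0$.
\end{dref}

We shall prove the main theorem of \cite{SjU}.

\begin{theo}\label{main}
Let $\partial\Omega$ and $V$ be analytic near $x_0\in\partial\Omega$, and let
$q\in L^\infty(\Omega)$. Suppose that $\dL(x,x')$ is analytic off the diagonal
near $(0,0)$ and that, for one $\eta\ne0$, $\sigma(x,\tau)$ is a classical
analytic symbol near $x=0$. Then there is a function $\widetilde q$, analytic
in a neighborhood of $x_0$ in $\R^n$, such that $q=\widetilde q$ almost
everywhere in $\Omega$ near $x_0$.
\end{theo}

\begin{cor}\label{inj}
If moreover $\sigma=\cO(e^{-c\tau})$ near $x=0$, then $q=0$ almost everywhere
near $x_0$. This applies in particular when the kernel of $\dL$ vanishes near
$(0,0)$.
\end{cor}

Besides basic elliptic theory and the Cauchy--Kovalevskaya theorem for a
scalar first order equation, we quote two classical results.
\begin{itemize}
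\item {\it Analytic regularity} \cite{MN}. Let $\partial\Omega$ and $V$ be
analytic in an open set $U$, and let $X\subset\overline\Omega\cap U$ be
compact. Every $v\in H^2(\Omega)$ with $Pv=0$ in $\Omega\cap U$ and $v=0$ on
$\partial\Omega\cap U$ extends holomorphically to a complex neighborhood of
$X$, where $|v|\le C\|v\|_{H^2(\Omega)}$. The neighborhood and $C$ are
independent of $v$. (This uniformity follows from the qualitative statement by
Baire's theorem.)
\item {\it The two-constants theorem} \cite[Section 4.3]{Ra}. There is an
absolute constant $\theta\in\,]0,1[$ with the following property. If $F$ is
holomorphic in a disc, $|F|\le1$, and $|F|\le\varepsilon\le1$ on a diameter,
then $|F|\le\varepsilon^\theta$ on the concentric closed disc of half the
radius. The same holds for functions with values in a normed space, as one
sees by composing with linear forms.
\end{itemize}

As in \cite{SjU} and \cite{BLU}, the plan is to find an analytic
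$\widetilde q$ with the same symbol as $q$, and then to show that
$q-\widetilde q$ vanishes. We carry out both steps differently. The first
becomes a Cauchy problem for power series (Section \ref{bo}). The second is the
main point of the paper (Section \ref{un}): a norm estimate on polynomials and
a lemma in one complex variable replace the inversion of a Fourier integral
operator. Section \ref{po} connects the symbol with a WKB solution, and Section
\ref{ep} puts the pieces together.

\section{Heuristics and two lemmas on the Laplace transform}\label{la}

Consider first the half-space $\{(x,t);\,t>0\}$, with $V=0$, $|\eta|=1$ and
$q=q(t)$. Then $u_\tau=Ke_\tau=e^{\tau(ix\cdot\eta-t)}$ and, as observed in
\cite{SjU},
\[
\sigma(\tau)=\int_0^\infty e^{-2\tau t}q(t)\,dt .
\]
In this model the theorem reduces to the two classical lemmas below. (The
example $q=t^{1/2}$ shows why the order $m$ has to be an integer.)

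To see what happens in general, let $W=G(qu_\tau)$, and apply Green's formula
in the model to $W$ and $u_\tau^{-1}e^{-2Nt}$. This gives
\[
\int_0^\infty qe^{-2Nt}\,dt=\sigma(\tau)
+4N(N-\tau)\int_0^\infty Wu_\tau^{-1}e^{-2Nt}\,dt ,
\]
and the unknown function $W$ disappears when $N=\tau$. With variable
coefficients and test functions depending on $x$, the factor $N-\tau$ is
perturbed by a differential operator and no longer vanishes. However, the
perturbation is small on polynomials whose degree is a small multiple of
$\tau$. We shall see that this is enough.

For a small $s_0>0$ and a function $F$ of $s$ and other variables, write
\[
\cL F=\int_0^{s_0}e^{-\tau s}F\,ds .
\]

\begin{lemma}\label{borel}
Let $\sigma$ be a classical analytic symbol such that $\sigma(\cdot,\tau)\to0$
in $L^2$ near $x=0$. Then there is a function $S(x,s)$, holomorphic near
$(0,0)$, such that $\sigma=\cL S+\cO(e^{-c\tau})$ near $x=0$, for every
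sufficiently small $s_0$.
\end{lemma}

\begin{proof}
The terms with $j>m$ in (\ref{int.3}) add up to $\cO(1/\tau)$, so those with
$j\le m$ must vanish. After renumbering, the sum is
$\sum_{k=0}^Jn_k(x)\tau^{-k-1}$, where $|n_k|\le C_0^{k+1}k!$ and
$J=\tau/C_1+\cO(1)$. Put $S=\sum_kn_ks^k/k!$, and take $C_1\ge5C_0$,
$s_0\le1/(2C_0)$. The difference between the sum and $\cL S$ is
\[
\sum_{k\le J}\frac{n_k}{k!}\int_{s_0}^\infty e^{-\tau s}s^k\,ds
-\sum_{k>J}\frac{n_k}{k!}\int_0^{s_0}e^{-\tau s}s^k\,ds .
\]
The second sum is $\cO(2^{-J})$. The first is at most
$e^{-\tau s_0/2}\sum_{k\le J}k!\,(2C_0/\tau)^{k+1}$ in modulus. This is
$\cO(e^{-\tau s_0/2})$, since $2C_0J/\tau\le1/2$ for large $\tau$.
\end{proof}

\begin{lemma}[Phragm\'en \cite{Ph}]\label{phr}
Let $h$ be integrable for a measure $\mu$, let $\psi\ge0$ be measurable, and
suppose that $\int he^{-\lambda\psi}d\mu=\cO(e^{-c\lambda})$ as
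$\lambda\to+\infty$. If $0<c'<c$ and $\mu(\{\psi=c'\})=0$, then
$\int_{\{\psi<c'\}}h\,d\mu=0$.
\end{lemma}

\begin{proof}
We have
\[
\int h\left(1-\exp(-e^{\lambda(c'-\psi)})\right)d\mu
=\sum_{j\ge1}\frac{(-1)^{j-1}}{j!}\,e^{j\lambda c'}\int he^{-j\lambda\psi}d\mu
=\cO(e^{-(c-c')\lambda}).
\]
By dominated convergence, the left hand side tends to
$\int_{\{\psi<c'\}}h\,d\mu$.
\end{proof}

\section{The transport equations in the Borel variable}\label{bo}

We work from now on in boundary normal coordinates $y=(x,t)$, where $t$ is the
distance to $\partial\Omega$. They are analytic, $\partial_\nu=-\partial_t$,
and
\[
P=\partial_t^2+\sum g^{jk}(y)\partial_{x_j}\partial_{x_k}
+\hbox{terms of lower order},
\]
with analytic coefficients. Let $\langle\cdot,\cdot\rangle$ be the complex
bilinear form on covectors given by the Euclidean metric, and let $d\mu$ be the
Euclidean volume, which has an analytic density in $y$. After rescaling $\tau$,
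we may assume that $\sum g^{jk}(0)\eta_j\eta_k=1$.

The Cauchy--Kovalevskaya theorem gives a function $\phi$, holomorphic near $0$,
with
\begin{equation}\label{bo.1}
\langle d\phi,d\phi\rangle=0,\qquad\phi(x,0)=ix\cdot\eta,\qquad
\partial_t\phi(0)=-1 .
\end{equation}
In particular,
\begin{equation}\label{bo.2}
-\tfrac54t\le\Re\phi(x,t)\le-\tfrac34t\qquad
\hbox{for real $y$ near $0$ with $t\ge0$.}
\end{equation}
Moreover,
\[
e^{-\tau\phi}Pe^{\tau\phi}=P+\tau L,\qquad
Lv=2\langle d\phi,dv\rangle+(\Delta\phi)v .
\]
The coefficient of $\partial_t$ in $L$ is $2\partial_t\phi\ne0$, so the same
theorem gives a holomorphic $a_0$ with $La_0=0$, $a_0(x,0)=1$.

We now replace $\tau$ by differentiation in a new variable $s$, a familiar
device in analytic WKB theory (cf.\ \cite{BK}, \cite{Ha}). Put
$\cP=P+L\partial_s$. If $F(y,s)$ is holomorphic near $0$ and $s_0$ is small, an
integration by parts shows that
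\begin{equation}\label{bo.3}
(P+\tau L)\cL F=\cL\cP F+LF|_{s=0}+\cO(e^{-\tau s_0}).
\end{equation}

\begin{lemma}\label{ck}
In the following statements all functions are holomorphic near the origin.
\begin{itemize}
\item[{\rm(i)}] There is a function $A(y,s)$ such that
\[
\cP A=0,\qquad A|_{s=0}=a_0,\qquad A|_{t=0}=1 .
\]
\item[{\rm(ii)}] For every $S(x,s)$ there are $B(y,s)$ and $\widetilde q(y)$
such that
\[
\cP B=\widetilde q\,\partial_sA,\quad LB|_{s=0}=\widetilde qa_0,\quad
B|_{t=0}=0,\quad-\partial_tB|_{t=0}=S .
\]
\end{itemize}
\end{lemma}

The proof is the usual method of majorants; cf.\ \cite{Ga},
\cite[Section 9.4]{Ho}. In (ii) the unknown $\widetilde q$ is read off from a
trace of $B$ on a characteristic surface, much as in Romanov's treatment of
hyperbolic inverse problems \cite{Ro}.

\medskip
\begin{proof}
For $R\in\,]0,1[^{n+1}$ and a formal power series $F=\sum F_\gamma Z^\gamma$ in
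$Z=(x,t,s)$, put
\[
\|F\|_R=\sum_\gamma|F_\gamma|\frac{\gamma!}{|\gamma|!}R^\gamma .
\]
Since $(n+1)^{-|\gamma|}\le\gamma!/|\gamma|!\le1$, a series of finite norm
converges near $0$, and a convergent series has finite norm for small $R$.
Define $I^\beta Z^\gamma=\gamma!\,Z^{\gamma+\beta}/(\gamma+\beta)!$, so that
$\partial^\beta I^\beta=1$. One checks on monomials that
\begin{equation}\label{bo.4}
\begin{gathered}
\|Z_jF\|_R\le R_j\|F\|_R,\qquad\|F|_{s=0}\|_R\le\|F\|_R,\\
\|\partial^\alpha I^\beta F\|_R\le R^{\beta-\alpha}\|F\|_R\quad\hbox{if }
|\alpha|\le|\beta| .
\end{gathered}
\end{equation}
By the first inequality, multiplication by a fixed holomorphic function is
bounded, uniformly for small $R$.

In (i), take $\partial^\beta=\partial_t\partial_s$, put $A=a_0+I^\beta F$, and
divide the equation by $2\partial_t\phi$. In (ii), take
$\partial^\beta=\partial_t^2$, put $B=-tS+I^\beta F$, and substitute
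$\widetilde q=a_0^{-1}LB|_{s=0}$. In both cases the side conditions hold
automatically, and the equation becomes $F=F_0+{\cal T}F$. Here $F_0$ is
holomorphic, and ${\cal T}F$ is a finite sum of terms
$c_\alpha\partial^\alpha I^\beta F$ and
$c_\alpha(\partial^\alpha I^\beta F)|_{s=0}$ with holomorphic $c_\alpha$, where
$|\alpha|\le2$, $\alpha\ne\beta$ and $\partial^\alpha\ne\partial_s^2$.

Choose $R_{x_j}=\epsilon$ and $R_t=\epsilon^2$. Choose $R_s=\epsilon^3$ in case
(i) and $R_s=\epsilon$ in case (ii). Then $R^{\beta-\alpha}\le\epsilon$ for all
the terms, so ${\cal T}$ has norm $\cO(\epsilon)$ by (\ref{bo.4}). For small
$\epsilon$ the Neumann series gives a solution $F$ of finite norm.
\end{proof}

With $A$ as in (i) and any sufficiently small $s_0$, define
\[
a(y,\tau)=a_0+\cL\partial_sA,\qquad u_\tau=e^{\tau\phi}a .
\]
The amplitude $a$ is holomorphic in $(y,\tau)$, and $a=a_0+\cO(1/\Re\tau)$ for
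$\Re\tau>0$. Hence $\log a$ is holomorphic and bounded for $y$ in a fixed
complex neighborhood of $0$ and $\Re\tau$ large. For real $\tau$, (\ref{bo.3})
gives
\[
(P+\tau L)a=(\cP A)|_{s=0}+\cL\partial_s\cP A+\cO(e^{-\tau s_0})
=\cO(e^{-\tau s_0}).
\]
By (\ref{bo.2}) it follows that, for real $y$ near $0$ with $t\ge0$,
\begin{equation}\label{bo.5}
Pu_\tau=\cO(e^{-c\tau}),\qquad u_\tau|_{t=0}=e_\tau .
\end{equation}
Likewise, let $S$, $B$, $\widetilde q$ be as in (ii), with $s_0$ small enough
also for these functions. Then (\ref{bo.3}) gives
$(P+\tau L)\cL B=\widetilde qa+\cO(e^{-\tau s_0})$. Thus
$\widetilde v_\tau=e^{\tau\phi}\cL B$ is $\cO(\tau^2)$ in $C^2$ for real $y$
near $0$ with $t\ge0$, and there
\begin{equation}\label{bo.6}
P\widetilde v_\tau=\widetilde qu_\tau+\cO(e^{-c\tau}),\qquad
\widetilde v_\tau|_{t=0}=0,\qquad
-\partial_t\widetilde v_\tau|_{t=0}=e_\tau\cL S .
\end{equation}

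\section{Comparison with the Poisson operator}\label{po}

Versions of the next statement appear in \cite{SjU} and \cite{BLU}. We include
a proof, using a Gaussian cutoff like the one in \cite[Section 1]{SjU}.

\begin{prop}\label{pois}
Suppose that $\dL(x,x')$ is analytic off the diagonal near $(0,0)$. There are
functions $f_\tau\in C^\infty(\partial\Omega)$, bounded in $L^2$ and tending
weakly to $0$, such that
\begin{equation}\label{po.1}
\dL f_\tau=e_\tau\sigma+\cO(e^{-c\tau}),\qquad
Kf_\tau=u_\tau+\cO(e^{-c\tau}),
\end{equation}
in $L^2$ of a neighborhood of $x_0$ in $\partial\Omega$ and in
$\overline\Omega$, respectively.
\end{prop}

\begin{proof}
Fix a small $r>0$, let $1_r$ be the characteristic function of $\{|x|\le r\}$,
and introduce the entire function
\[
\chi_\tau(x)=(\tau/\pi)^{\frac{n-1}2}\int_{|x'|\le r}e^{-\tau(x-x')^2}dx' .
\]
The Gaussian has total integral $1$, also when its center is complex. So for
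real $x,v$, the difference $\chi_\tau(x+iv)-1_r(x)$ is, up to sign, the
integral of the Gaussian over the side of the sphere $|x'|=r$ that does not
contain $x$. For $|v|\le1$ and $1\le|\alpha|\le2$ this gives
\begin{equation}\label{po.2}
|\chi_\tau(x+iv)-1_r(x)|+|\partial^\alpha\chi_\tau(x+iv)|
\le C\tau^2e^{\tau|v|^2-\tau(|x|-r)^2/2}.
\end{equation}

Let $0\le\vartheta\in C_0^\infty(\{r/2<|x|<2r\})$ be positive on $|x|=r$, and
put $\zeta(x)=x+i\vartheta(x)\eta$. We take $\vartheta\le1/4$ and so small that
the deformations below stay in the relevant domains of holomorphy. Since
$\partial_x\phi(0)=i\eta$, we have
$\Re\phi(\zeta(x),t)\le-|\eta|^2\vartheta(x)/2$ for $|x|\le3r$, $0\le t\le3r$,
provided that $r$ and $\vartheta$ are small. The function
$|\eta|^2\vartheta(x)/4+(|x|-r)^2/2$ has a positive lower bound. Hence, for
these $x$ and $t$, (\ref{po.2}) implies
\begin{equation}\label{po.3}
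\Big(|\chi_\tau(\zeta(x))-1_r(x)|+|(\partial^\alpha\chi_\tau)(\zeta(x))|\Big)
\,|e^{\tau\phi(\zeta(x),t)}|=\cO(e^{-c\tau}).
\end{equation}

Let $\chi(y)=\chi_0(|x|)\chi_0(t)$, where
$\chi_0\in C_0^\infty(]-3r,3r[)$ equals $1$ on $[-2r,2r]$, and put
\[
U_\tau=\chi\chi_\tau u_\tau,\qquad f_\tau=U_\tau|_{\partial\Omega}.
\]
Then $f_\tau-1_re_\tau\to0$ in $L^2$, so $f_\tau$ is bounded and tends weakly
to $0$.

For $|x|<r/4$, deform the integral $\int\dL(x,x')f_\tau(x')dx'$ to the contour
$\zeta(x')$. By (\ref{po.3}) with $t=0$, we can then replace $\chi\chi_\tau$ by
$1_r(x')$ with an error $\cO(e^{-c\tau})$. On $|x'|\le r/2$, where the kernel
may be singular, we use here that $\dL$ is bounded on $L^2$. What remains is
the integral in (\ref{int.2}). This proves the first formula.

For the second, note that $U_\tau-Kf_\tau=GPU_\tau$. By (\ref{bo.2}) and
(\ref{po.2}), $\chi_\tau u_\tau$ and its gradient are exponentially small on
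the support of $d\chi$. Together with (\ref{bo.5}), this gives
\[
PU_\tau=\chi[P,\chi_\tau]u_\tau+\cO(e^{-c\tau}).
\]
Let $h\in L^2(\Omega)$ have norm $1$ and vanish outside
$Y=\{|x|<r/4,\ 0<t<r\}$. Then
\[
\int h\,(U_\tau-Kf_\tau)\,d\mu
=\int(Gh)\,\chi[P,\chi_\tau]u_\tau\,d\mu+\cO(e^{-c\tau}).
\]
By analytic regularity, $Gh$ is holomorphic and bounded in a complex
neighborhood of $\{r/2\le|x|\le2r,\ 0\le t\le3r\}$, uniformly in $h$. For each
$t$ we can therefore move the $x$-integration on the right to the contour
$\zeta(x)$. Every term of $[P,\chi_\tau]u_\tau$ contains a derivative of
$\chi_\tau$, so the integral is $\cO(e^{-c\tau})$ by (\ref{po.3}), uniformly in
$h$. Thus $Kf_\tau=U_\tau+\cO(e^{-c\tau})$ in $L^2(Y)$. Finally,
$U_\tau=u_\tau+\cO(e^{-c\tau})$ on $Y$ by (\ref{po.2}).
\end{proof}

\section{Some spaces of polynomials and a uniqueness result}\label{un}

If $(z-w)b_w(z)=M(z)$ can be solved with $b_w$ holomorphic for every real $w$,
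then $M=0$. The next lemma says that this survives both a small error and a
small operator valued perturbation of $z-w$. The Cauchy integral in its proof
is modeled on the one in the Weierstrass division theorem.

\begin{lemma}\label{div}
Let ${\cal E}$ be a finite dimensional complex normed space. Let
$M(z)\in{\cal E}$ and $H(z,w):{\cal E}\to{\cal E}$ be holomorphic near
$\{|z|\le1,\ |w|\le1/2\}$, with $\|M\|\le1$ and $\|H\|\le1/12$ on that set. Put
$T(z,w)=z-w+H(z,w)$ and let $0<\varepsilon\le1$. Suppose that for every real
$w\in[-1/2,1/2]$ there is a function $b_w(z)\in{\cal E}$, holomorphic near
$\{|z|\le1\}$, such that
\[
\|T(z,w)b_w(z)-M(z)\|\le\varepsilon,\qquad|z|\le1 .
\]
Then $\|M(0)\|\le12\,\varepsilon^\theta$, where $\theta$ is the absolute
constant of the two-constants theorem.
\end{lemma}

\begin{proof}
For $|z|=1$ and $|w|\le1/2$ we have $\|T(z,w)^{-1}\|\le3$. Hence
\[
b(w)=\frac1{2\pi i}\oint_{|z|=1}T(z,w)^{-1}M(z)\,\frac{dz}z
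\]
is holomorphic in $|w|\le1/2$, and $\|b(w)\|\le3$. When $w$ is real, Cauchy's
formula for $b_w$ gives $\|b(w)-b_w(0)\|\le3\varepsilon$. Since
$\|T(0,w)\|\le1$, the holomorphic function
\[
F(w)=T(0,w)b(w)-M(0)
\]
has norm at most $4$ in the disc, and at most $4\varepsilon$ on its real
diameter. Consequently $\|F(w)\|\le4\varepsilon^\theta$ for $|w|\le1/4$.

On $|w|=1/4$ we have $\|T(0,w)^{-1}\|\le6$, so the maximum principle gives
\[
\|b(0)\|\le6\,(\|M(0)\|+4\varepsilon^\theta).
\]
But $M(0)=H(0,0)b(0)-F(0)$. Therefore
$\|M(0)\|\le\frac12\|M(0)\|+6\varepsilon^\theta$.
\end{proof}

\begin{prop}\label{uniq}
Let $D_0$ be the part $t>0$ of a small cube centered at $y=0$, and let
$q_0\in L^\infty(D_0)$. Suppose that for all large $\tau$ there are functions
$W_\tau$ with $\|W_\tau\|_{H^2(D_0)}=\cO(\tau^2)$ and
\begin{equation}\label{un.1}
PW_\tau=q_0u_\tau+\cO(e^{-c\tau}),\qquad W_\tau|_{t=0}=0,\qquad
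\partial_tW_\tau|_{t=0}=\cO(e^{-c\tau}),
\end{equation}
the errors being measured in $L^2$. Then $q_0=0$ almost everywhere near $0$.
\end{prop}

\begin{proof}
We may assume that $\int_{D_0}|q_0|d\mu\le1$. As in Holmgren's theorem, we use
a convexified weight,
\[
\psi(y)=2t+x\cdot x .
\]
For large $\lambda>0$ and complex $z,w$ with $|z|,|w|\le1$, put
\[
N=\lambda(1+z/10),\qquad\tau=\lambda(1+w/10),\qquad
\Theta=u_\tau^{-1}e^{-N\psi}.
\]

{\it Step 1. The conjugated operator on polynomials.}
Write $\Theta=e^{-\Phi}$, where $\Phi=\tau\phi+N\psi+\log a$. Then
\[
\Theta^{-1}P(\Theta p)=\Delta p-2\langle d\Phi,dp\rangle
+\big(\langle d\Phi,d\Phi\rangle-\Delta\Phi-V\big)p .
\]
At $y=0$ we have $d\psi=2\,dt$, so (\ref{bo.1}) gives
\[
\langle d\Phi,d\Phi\rangle(0)=4N(N-\tau)+\cO(\lambda)
=\kappa(z-w)+\cO(\lambda),\qquad\kappa=\tfrac25N\lambda .
\]
Since $|\kappa|\asymp\lambda^2$, it follows that
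\begin{equation}\label{un.2}
\Theta^{-1}P\Theta=\kappa(z-w+Q),\qquad
Q=\sum_{|\alpha|\le2}c_\alpha\,(\lambda^{-1}\partial_y)^\alpha .
\end{equation}
Here the $c_\alpha$ are holomorphic in $(y,z,w)$ and bounded, uniformly in
$\lambda$, for $y$ in a fixed complex neighborhood of $0$. Moreover,
$c_0=\cO(1/\lambda)$ at $y=0$.

For small $\rho>0$, give power series $p=\sum p_\alpha y^\alpha$ the
submultiplicative norm $\|p\|=\sum|p_\alpha|\rho^{|\alpha|}$. Let $E$ be the
space of polynomials of degree at most $k=\lfloor\rho^2\lambda\rfloor$, and let
$\Pi$ be the truncation of power series to $E$, which has norm $1$. For
$p\in E$,
\[
\|\lambda^{-1}\partial_{y_j}p\|\le\frac k{\lambda\rho}\|p\|\le\rho\|p\| .
\]
Cauchy's inequalities give $\|c_\alpha\|\le C$ and
$\|c_0\|\le C(\rho+1/\lambda)$, with $C$ independent of $\rho$ and $\lambda$.
We can therefore fix $\rho$ so small that, for all large $\lambda$ and all
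$|z|,|w|\le1$,
\begin{equation}\label{un.3}
\|Qp\|\le\tfrac1{12}\|p\|,\qquad p\in E .
\end{equation}
Fix also $D=\{|x_j|<\delta,\ 0<t<\delta\}\subset D_0$, with $\delta\le\rho/2$
so small that (\ref{bo.2}) holds on $D$. On $\overline D$ we have, for
$p\in E$,
\begin{equation}\label{un.4}
|p|\le\|p\|,\qquad|\nabla p|\le C\|p\|,\qquad|(1-\Pi)Qp|\le2^{-k}\|p\| .
\end{equation}

{\it Step 2. Green's formula.}
Now let $w$ be real, so that $\tau$ is real and $W_\tau$ is defined. By
(\ref{bo.2}), on $\overline D$,
\[
\Re(\tau\phi+N\psi)\ge-\tfrac{11}8\lambda t+\tfrac9{10}\lambda\psi
\ge\tfrac15\lambda\psi,
\]
and hence
\begin{equation}\label{un.5}
|\Theta|+\lambda^{-1}|\nabla\Theta|\le Ce^{-\lambda\psi/5}.
\end{equation}
Apply Green's formula on $D$ to $W_\tau$ and $\Theta p$, with $p\in E$. All
boundary terms are $\cO(e^{-c\lambda})\|p\|$. On the face $t=0$ this follows
from (\ref{un.1}). On the other faces $\psi$ has a positive lower bound, so it
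follows from (\ref{un.5}) and the trace theorem. Using (\ref{un.1}) and
(\ref{un.2}), we obtain
\[
\int_Dq_0e^{-N\psi}p\,d\mu
=\kappa\int_DW_\tau\Theta\,(z-w+Q)p\,d\mu+\cO(e^{-c\lambda})\|p\| .
\]
By (\ref{un.4}) and (\ref{un.5}), replacing $Q$ by $\Pi Q$ adds an error
$\cO(\lambda^42^{-k})\|p\|$, which is also exponentially small in $\lambda$.

Define elements of the dual space $E^*$, holomorphic in $z$, by
\[
M(z)p=\int_Dq_0e^{-N\psi}p\,d\mu,\qquad
b_w(z)p=\kappa\int_DW_\tau\Theta p\,d\mu ,
\]
and let $H(z,w)$ be the transpose of $\Pi Q:E\to E$. We have just shown that,
for real $w$ and $|z|\le1$,
\[
\|(z-w+H(z,w))b_w(z)-M(z)\|\le Ce^{-c\lambda}.
\]
Furthermore $\|M\|\le1$, and $H$ is holomorphic in $(z,w)$ with $\|H\|\le1/12$
by (\ref{un.3}). Lemma \ref{div}, whose constants do not depend on the space,
applies with ${\cal E}=E^*$. With new constants $C,c$, it gives
\begin{equation}\label{un.6}
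\Big|\int_Dq_0\,p\,e^{-\lambda\psi}d\mu\Big|\le Ce^{-c\lambda}\|p\|,
\qquad p\in E .
\end{equation}

{\it Step 3. Conclusion.}
A given polynomial $p$ belongs to $E$ for all large $\lambda$, and the exponent
$c$ in (\ref{un.6}) does not depend on $p$. Lemma \ref{phr} shows that
\[
\int_{D\cap\{\psi<c/2\}}q_0\,p\,d\mu=0
\]
for every polynomial $p$. By the Weierstrass approximation theorem, $q_0=0$
almost everywhere in $D\cap\{\psi<c/2\}$.
\end{proof}

Step 3 has a counterpart in \cite[Section 2.3]{FK}, with Fourier exponentials
in place of polynomials.

\section{End of the proof of Theorem \ref{main}}\label{ep}

Let $f_\tau$ be as in Proposition \ref{pois}. Since $\dL$ is compact,
$\dL f_\tau\to0$ in $L^2$, so (\ref{po.1}) shows that $\sigma(\cdot,\tau)\to0$
in $L^2$ near $0$. Lemma \ref{borel} gives a holomorphic function $S$ with
$\sigma=\cL S+\cO(e^{-c\tau})$. Let $B$ and $\widetilde q$ be associated with
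$S$ by Lemma \ref{ck}, and decrease $s_0$ if necessary. This is harmless, since
everything above holds for all small $s_0$.

The functions $v_\tau=G(qKf_\tau)$ are bounded in $H^2(\Omega)$. By
(\ref{int.1}) and (\ref{po.1}), they satisfy
\[
Pv_\tau=qu_\tau+\cO(e^{-c\tau}),\qquad v_\tau|_{t=0}=0,\qquad
-\partial_tv_\tau|_{t=0}=e_\tau\cL S+\cO(e^{-c\tau})
\]
in $L^2$ near $0$. Comparing with (\ref{bo.6}), we see that
$W_\tau=v_\tau-\widetilde v_\tau$ and $q_0=q-\widetilde q$ satisfy the
hypotheses of Proposition \ref{uniq}. Hence $q=\widetilde q$ almost everywhere
in $\Omega$ near $x_0$. Since $\widetilde q$ is holomorphic near $y=0$, Theorem
\ref{main} is proved.

In Corollary \ref{inj} we can take $S=0$, $B=0$ and $\widetilde q=0$, so the
corollary follows as well. \hfill$\Box$

\begin{remark}
{\rm The flatness of the metric was never used. The proof applies without
change to $\Delta_g-V$ on a compact Riemannian manifold with boundary, if the
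boundary, $g$ and $V$ are analytic near $x_0$. Such operators are also treated
in \cite{BLU}.}
\end{remark}

\end{document}
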